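# A short proof of the asymptotic elimination of continuous aggregation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koponen and Weitkämper proved that, on the random structures generated by a $coPLA^+$-network, every $coPLA^+$-formula is asymptotically equivalent to an aggregation-free formula, and that the probabilities of atomic types converge. We prove this theorem in full from two lemmas and Hoeffding's inequality. Inside an average, the last relation of the network can be replaced by the formula that gives its probability. The result is a formula over a smaller network, so the theorem serves as its own induction hypothesis. The proof also gives exponentially small failure probabilities.

## 1. Introduction

The logic $coPLA^+$ has truth values in $[0,1]$. In place of quantifiers it uses continuous aggregation functions, such as the arithmetic mean. A $coPLA^+$-network generates a random structure one relation at a time, and the probability of each new fact is given by a formula about earlier relations. The main theorem of Koponen and Weitkämper [11, Theorem 5.11] says that on such structures aggregation can be eliminated asymptotically, uniformly over all parameter tuples.

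### Previous proofs

The proof in [11] occupies Sections 6 and 7 of that paper and consists of about twenty lemmas, propositions and corollaries. It carries a five-part induction hypothesis through the network, tracking limiting probabilities of types and "saturation numbers" of pairs of types. It also needs a second, pseudometric definition of continuity, whose equivalence with the first rests on an argument from [10].

Later work generalizes this scheme. In [12], the passage from frequencies to elimination is abstracted, again using two notions of continuity, and the probabilistic half is left as a hypothesis. Koponen [8] and Koponen and Tousinejad [9] apply that result to random expansions of bounded-degree structures and of trees. The proof in [8] carries "convergence" and "balance" conditions through the network.

Related theorems are known for other classes of networks, by Jaeger [6] and Weitkämper [13], and for logics with averaging on Erdős–Rényi and other random graphs [1, 2, 3]. I know of no simpler proof of the full theorem than the original one.

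### What is new

1. **A replacement lemma (Lemma 2).** It turns an average over the network into an average over a network with one relation fewer. The induction therefore needs no hypothesis beyond the theorem itself. No saturation numbers or limiting type probabilities are computed, and probabilities tending to $0$ need no separate treatment.
2. **Convergence by symmetry.** Convergence of type probabilities is not part of the induction. It follows afterwards in a few lines.
3. **One notion of continuity.** General aggregation functions are reduced to one-variable averages (Lemma 1) directly from the original definition.

As a by-product, the failure probability is $e^{-\Omega(n)}$, where [11, Theorem 5.11] states $o(1)$.

Some ingredients are familiar. That frequencies determine the limit of a continuous aggregation is the idea behind [10, 11, 12], and it goes back to Jaeger [6]. Lemma 1 is modelled on the classical test for quantifier elimination. Independence over a new element, combined with a union bound over parameters, is the usual argument for extension axioms [4]. It was used for probability quantifiers by Keisler and Lotfallah [7].

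The only external result we use is the following.

**Hoeffding's inequality [5].** If $X$ is the mean of $n$ independent $[0,1]$-valued random variables, then $\Pr(|X-\mathbb EX|>\varepsilon)\le 2e^{-2\varepsilon^2n}$ for every $\varepsilon>0$.

## 2. Definitions and statement

The setting is that of [11]. Throughout, $\sigma$ is a finite, possibly empty, set of relation symbols of positive arities, and $[n]=\{1,\dots,n\}$.

### Continuous aggregation functions

A *list* is a finite nonempty sequence in $[0,1]$. An *aggregation function* $F$ maps $k$-tuples of lists to $[0,1]$ and ignores the order within each list.

Let $V\subseteq[0,1]$ be finite and let $\alpha:V\to[0,1]$. A sequence of lists is a *test sequence for $\alpha$* ("convergence testing" in [11]) if the lengths strictly increase and, for every choice of pairwise disjoint relatively open intervals $I_c\ni c$ for $c\in V$:

- eventually all entries lie in $\bigcup_c I_c$;
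- the proportion of entries in $I_c$ tends to $\alpha(c)$, for each $c$.

Test sequences of $k$-tuples of lists, for $\bar\alpha=(\alpha_1,\dots,\alpha_k)$, are defined coordinatewise. The function $F$ is *continuous*, or *strongly admissible*, if it satisfies two conditions.

- **(C1)** For any fixed lengths of the lists, $F$ is continuous in their entries.
- **(C2)** If $(\bar r_j)$ and $(\bar s_j)$ are test sequences for the same $\bar\alpha$, then $F(\bar r_j)-F(\bar s_j)\to0$.

A continuous $F$ has one and the same limit $F_\infty(\bar\alpha)$ along all test sequences for $\bar\alpha$. To see this, take one test sequence and pass to a subsequence along which $F$ converges. This is again a test sequence, and (C2) compares it with every other. If $\bar\alpha$ has no test sequence, put $F_\infty(\bar\alpha)=0$.

The arithmetic mean $\mathrm{am}$ is continuous, since it tends to $\sum_c c\,\alpha(c)$ along every test sequence for $\alpha$.

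### Formulas

*Formula* always means a formula of $coPLA^+(\sigma)$. We write $\varphi(\bar x)$ when the distinct variables $\bar x$ include all free variables of $\varphi$. The value at a tuple $\bar a$ of a finite structure is written $\varphi(\bar a)$. Formulas are built as follows.

- Constants $c\in[0,1]$ are formulas. So are the atoms $x=y$ and $R(\bar z)$, which take the values $0$ and $1$.
- If $g:[0,1]^k\to[0,1]$ is continuous (a *connective*), then $g(\varphi_1,\dots,\varphi_k)$ is a formula, evaluated pointwise.
- Let $F$ be a continuous aggregation function, and let $\eta(\bar x,\bar y)$ be a possibly empty conjunction of equalities and inequalities ($\ne$) between variables. Then
$$F\big(\varphi_1(\bar x,\bar y),\dots,\varphi_k(\bar x,\bar y):\bar y:\eta\big)$$
is a formula in which $\bar y$ is bound. Put $D(\bar a)=\{\bar b:\eta(\bar a,\bar b)\text{ holds}\}$. The value at $\bar a$ is $F$ applied to the $k$ lists $(\varphi_i(\bar a,\bar b))_{\bar b\in D(\bar a)}$, or $0$ if $D(\bar a)$ is empty.

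An inconsistent $\eta$ simply gives the constant $0$. Formulas are closed under substituting variables for free variables, after renaming bound variables. Their values are invariant under isomorphisms.

We write $M_{\bar y}\varphi$ for the formula $\mathrm{am}(\varphi:\bar y:\ )$, the average over all tuples $\bar y$. For $\bar y=(y_1,\dots,y_d)$ it equals $M_{y_1}\cdots M_{y_d}\varphi$.

An *atomic type* in $\bar x$ is a consistent set of literals in these variables, where equalities count as atoms. We identify it with its $0/1$-valued conjunction. The word *type* alone means a complete atomic type, one that decides every atom in $\bar x$. There are finitely many types in $\bar x$.

A formula $\beta(\bar x)$ is *basic* if its value depends only on the type of the tuple. Any assignment $q\mapsto c_q\in[0,1]$ of values to types is expressed by
$$\bigwedge_q\,(q\to c_q),$$
where $\wedge$ is $\min$ and $s\to t$ is $\min(1,1-s+t)$. So, up to equivalence, basic formulas are the *basic probability formulas* of [11]. A basic formula in the empty tuple of variables is a constant.

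### Networks

A *network* is a directed acyclic graph on $\sigma$ together with, for each $R\in\sigma$, a formula $\theta_R(\bar z)$. This formula mentions only parents of $R$, and $|\bar z|$ is the arity of $R$.

The network generates a random structure $\mathcal A_n$ on $[n]$ by choosing the relations in a topological order. Given the earlier relations, the facts $R(\bar c)$ hold independently, with probabilities $\theta_R(\bar c)$. Equivalently,
$$\Pr(\mathcal A_n=\mathcal A)=\prod_{R\in\sigma}\ \prod_{\bar c\in R^{\mathcal A}}\theta_R(\bar c)\prod_{\bar c\notin R^{\mathcal A}}\big(1-\theta_R(\bar c)\big),\tag{1}$$
with each $\theta_R$ evaluated in $\mathcal A$.

**Theorem.** *Fix a network and a formula $\varphi(\bar x)$, and evaluate formulas in $\mathcal A_n$.*

*(i) There is a basic formula $\beta(\bar x)$ such that for every $\varepsilon>0$ there is $\gamma>0$ with*
$$\Pr\Big(\max_{\bar a\in[n]^{|\bar x|}}|\varphi(\bar a)-\beta(\bar a)|>\varepsilon\Big)\le e^{-\gamma n}\quad\text{for all large }n.$$

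*(ii) For every tuple $\bar a$ of positive integers, $\lim_n\mathbb E\,\varphi(\bar a)$ exists. It depends only on the network, on $\varphi$, and on which entries of $\bar a$ are equal. In particular, this holds for $\lim_n\Pr(\mathcal A_n\models p(\bar a))$, for every atomic type $p$, complete or not.*

This contains both parts of [11, Theorem 5.11]. The dependence on the equality pattern of $\bar a$ is left implicit in that statement and appears in its proof [11, Corollary 7.19(3)]. It is unavoidable, as $p=\{x_1=x_2\}$ shows.

## 3. It suffices to eliminate one average

For a finite structure $\mathcal A$, put $\|\varphi-\psi\|_{\mathcal A}=\max_{\bar a}|\varphi(\bar a)-\psi(\bar a)|$. Write $\varphi\approx\psi$ if, for every $\varepsilon>0$, the probability of $\|\varphi-\psi\|_{\mathcal A_n}>\varepsilon$ is exponentially small in $n$. This is an equivalence relation, by the triangle inequality and a union bound.

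Call $\varphi(\bar x)$ *tame* if $\varphi\approx\beta$ for some basic $\beta(\bar x)$. Part (i) of the theorem says that every formula is tame. We will use the following observation.

**(T)** *A connective applied to tame formulas is tame.*

Indeed, if $\varphi_i\approx\beta_i$ with $\beta_i$ basic, then $g(\varphi_1,\dots,\varphi_k)\approx g(\beta_1,\dots,\beta_k)$ by uniform continuity and a union bound. The right side is basic.

**Lemma 1.** *If $M_yp$ is tame for every type $p(\bar x,y)$, with $\bar x$ of any length, then every formula is tame.*

**Proof.** *Step 1: averages.* Suppose $\varphi(\bar x,y)\approx\beta$, where $\beta$ is basic with value $c_p$ on the type $p$. Averaging does not increase $\|\cdot\|_{\mathcal A}$, so
$$M_y\varphi\approx M_y\beta=\min\Big(1,\sum_p c_p\,M_yp\Big).$$
The right side is tame by the hypothesis and (T). Iterating, $M_{\bar y}$ preserves tameness.

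We now use induction on the depth of formulas. Constants and atoms are basic, and (T) handles connectives. It remains to treat
$$\varphi(\bar x)=F(\varphi_1,\dots,\varphi_k:\bar y:\eta).$$

*Step 2: simplifying $\eta$.* As long as $\eta$ equates a bound variable with a different variable, substitute the latter for the former throughout and delete the former from $\bar y$. This changes neither the lists, up to order, nor the depths of the $\varphi_i$.

Next, a conjunct of $\eta$ that mentions only $\bar x$, or has the form $y=y$ or $y\ne y$, does not depend on $\bar y$. It can be moved in front of the aggregation as a $0/1$-valued factor, which we may ignore by (T).

If no bound variable is left, each list has one entry, and $\varphi$ is tame by (C1), (T) and induction. Otherwise $d=|\bar y|\ge1$, and every remaining conjunct is an inequality between a bound variable and a different variable. On a domain of size $n$, each such conjunct excludes $n^{d-1}$ tuples. Hence, uniformly in $\bar a$,
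$$|D(\bar a)|=n^d-O(n^{d-1}).\tag{2}$$

*Step 3: the aggregation.* By induction, $\varphi_i\approx\beta_i$ for some basic $\beta_i(\bar x,\bar y)$. Let $V_i$ be the finite set of values of $\beta_i$. For $c\in V_i$, the indicator $[\beta_i=c]$ is basic, so Step 1 gives a basic $\alpha_{i,c}(\bar x)$ with
$$M_{\bar y}[\beta_i=c]\approx\alpha_{i,c}.$$
For a type $q(\bar x)$, let $\alpha_i^q(c)$ be the value of $\alpha_{i,c}$ on $q$. Let $\beta(\bar x)$ be the basic formula with value $F_\infty(\alpha_1^q,\dots,\alpha_k^q)$ on $q$. We show that $\varphi\approx\beta$.

Let $\Delta(\mathcal A)$ be the largest of the finitely many errors
$$\|\varphi_i-\beta_i\|_{\mathcal A}\qquad\text{and}\qquad\big\|M_{\bar y}[\beta_i=c]-\alpha_{i,c}\big\|_{\mathcal A}.$$
For each $\delta>0$, the probability of $\Delta(\mathcal A_n)>\delta$ is exponentially small. So it suffices to prove a deterministic claim:

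> For every $\varepsilon>0$ there is $\delta>0$ such that every structure $\mathcal A$ of size at least $1/\delta$ with $\Delta(\mathcal A)\le\delta$ satisfies $\|\varphi-\beta\|_{\mathcal A}\le\varepsilon$.

Suppose this fails for some $\varepsilon$. Then there are structures $\mathcal B_j$, with sizes tending to infinity and $\Delta(\mathcal B_j)\to0$, and tuples $\bar a_j$ such that $|\varphi(\bar a_j)-\beta(\bar a_j)|>\varepsilon$ in $\mathcal B_j$. Pass to a subsequence on which all $\bar a_j$ have the same type $q$ and, using (2), the numbers $|D(\bar a_j)|$ are positive and strictly increasing.

For each $i$, compare the two lists
$$r_{i,j}=\big(\varphi_i(\bar a_j,\bar b)\big)_{\bar b\in D(\bar a_j)},\qquad s_{i,j}=\big(\beta_i(\bar a_j,\bar b)\big)_{\bar b\in D(\bar a_j)},$$
evaluated in $\mathcal B_j$. Corresponding entries differ by at most $\Delta(\mathcal B_j)$, which tends to $0$. All entries of $s_{i,j}$ lie in $V_i$. By (2), the proportion of them equal to $c$ is
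$$\big(M_{\bar y}[\beta_i=c]\big)(\bar a_j)+o(1)=\alpha_i^q(c)+o(1).$$
Thus $(r_{i,j})_j$ is a test sequence for $\alpha_i^q$. It follows that
$$\varphi(\bar a_j)=F(r_{1,j},\dots,r_{k,j})\longrightarrow F_\infty(\alpha_1^q,\dots,\alpha_k^q).$$
This limit equals $\beta(\bar a_j)$ for every $j$, a contradiction. ∎

## 4. Replacing a relation by its probability

Let $R$ be a *sink* of the network, that is, a symbol with no children, and put $\sigma'=\sigma\setminus\{R\}$. We may generate $R$ last. Hence the $\sigma'$-reduct $\mathcal A_n'$ of $\mathcal A_n$ is generated by the network with $R$ deleted. Given $\mathcal A_n'$, the facts $R(\bar c)$ are independent, with probabilities $\theta_R(\bar c)$.

**Lemma 2.** *Let $p(\bar x,y)$ be a type that contains $y\ne x_i$ for all $i$, and let $q(\bar x)$ be its restriction to $\bar x$. There is a formula $\psi(\bar x,y)$ over $\sigma'$ such that*
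$$M_yp\approx q\cdot M_y\psi.$$

**Proof.** Let $p'$ be the conjunction of the literals of $p$ that do not mention $R$, including all its equalities and inequalities. List the atoms $R(\bar z)$ in which $y$ occurs. Count two of them as the same if they coincide once the variables that $p$ declares equal are identified. For each listed atom, $p$ contains either the atom or its negation. Call these literals $L_1,\dots,L_m$. Then
$$p=q\cdot\pi,\qquad\text{where }\pi=p'\cdot L_1\cdots L_m.$$
Obtain $\psi$ from $\pi$ by replacing each factor $R(\bar z)$ by $\theta_R(\bar z)$ and each factor $\neg R(\bar z)$ by $1-\theta_R(\bar z)$. This is a formula over $\sigma'$. Since $M_yp=q\cdot M_y\pi$, it suffices to show that $M_y\pi\approx M_y\psi$.

Fix $\bar a\in[n]^{|\bar x|}$ and condition on $\mathcal A_n'$. This fixes $p'(\bar a,b)$ and $\psi(\bar a,b)$ for every $b\in[n]$.

- If $p'(\bar a,b)=0$, then $\pi(\bar a,b)=\psi(\bar a,b)=0$.
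- If $p'(\bar a,b)=1$, then $(\bar a,b)$ has the equality pattern prescribed by $p$. The literals $L_1,\dots,L_m$ therefore concern $m$ distinct $R$-facts, so $\pi(\bar a,b)$ has conditional expectation $\psi(\bar a,b)$. Each of these facts involves exactly one element outside $\bar a$, namely $b$. So different values of $b$ use disjoint sets of facts.

Thus the $n$ variables $\pi(\bar a,b)$ are conditionally independent, with conditional expectations $\psi(\bar a,b)$. Apply Hoeffding's inequality, take a union bound over $\bar a$, and average over $\mathcal A_n'$. This gives
$$\Pr\big(\|M_y\pi-M_y\psi\|_{\mathcal A_n}>\varepsilon\big)\le 2\,n^{|\bar x|}e^{-2\varepsilon^2n},$$
which is exponentially small. ∎

## 5. Proof of the theorem

**(i)** We use induction on $|\sigma|$. By Lemma 1, it suffices to show that $M_yp$ is tame for every type $p(\bar x,y)$. Let $q$ be the restriction of $p$ to $\bar x$.

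If $p$ contains some $y=x_i$, then $M_yp\le1/n$, so $M_yp\approx0$. We may therefore assume that $p$ contains $y\ne x_i$ for all $i$.

If $\sigma$ is empty, then $p$ says only that $q$ holds and that $y$ is not among $\bar x$. So $|M_yp-q|\le|\bar x|/n$, and $M_yp\approx q$.

Otherwise, choose a sink $R$. Lemma 2 gives $M_yp\approx q\cdot M_y\psi$, where $M_y\psi$ does not mention $R$. By the induction hypothesis for the network with $R$ deleted, $M_y\psi$ is tame. By (T), so is $M_yp$.

**(ii)** Let $\eta(\bar x)$ consist of all equalities and inequalities satisfied by $\bar a$, and let $n$ be at least the largest entry of $\bar a$. Every tuple in $[n]$ satisfying $\eta$ is the image of $\bar a$ under a permutation of $[n]$. Values of formulas are invariant under isomorphisms, so the distribution (1) is invariant under these permutations. Hence $\varphi$ has the same expectation at all tuples satisfying $\eta$, and
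$$\mathbb E\,\varphi(\bar a)=\mathbb E\ \mathrm{am}\big(\varphi(\bar x):\bar x:\eta\big).$$
(If $\bar x$ is empty, take $\varphi$ itself on the right.) The formula on the right has no free variables, so by (i) it converges in probability to a constant. It is bounded, so its expectation converges to that constant. The constant depends only on the network, $\varphi$ and $\eta$. ∎

## 6. Remarks

**The convergence law.** Suppose $\varphi\approx\beta$, where $\beta$ has value $c_q$ on the type $q$. By (i) and (ii), $\varphi(\bar a)$ converges in distribution to the finitely supported law $\sum_q w_q\delta_{c_q}$, where $w_q=\lim_n\Pr(\mathcal A_n\models q(\bar a))$. This is the convergence law of [11, Corollary 5.13].

**An example.** Let $\theta_S(x)=\frac12$ and $\theta_R(x,y)=S(x)\cdot M_zS(z)$. Replacing first $R$ and then $S$ inside averages, as in Lemma 2, gives
$$M_y\big(R(x,y)\,R(y,x)\big)\ \approx\ M_y\big(\theta_R(x,y)\,\theta_R(y,x)\big)\ =\ S(x)\,\big(M_zS(z)\big)^3\ \approx\ \tfrac18\,S(x).$$
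The atom $S(x)$ survives because it contains no averaged variable.

**The exponent has the right order.** In this example $M_zS(z)\approx\frac12$, but $M_zS(z)=0$ with probability $2^{-n}$. So the bound in (i) cannot in general be made superexponential.
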